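\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CP}{\C\PP}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\vol}{{\operatorname{Vol}}}
\newcommand{\dist}{{\operatorname{dist}}}
\newcommand{\wt}{\widetilde}
\newcommand{\sqrtn}{\sqrt{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title{Correlations between zeros of non-Gaussian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

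\begin{document}

\begin{abstract}
Bleher, Shiffman and Zelditch proved that the correlations between simultaneous zeros of Gaussian random holomorphic sections have universal scaling limits, and they computed these limits. We remove the Gaussian assumption. In every dimension and codimension, the same limits arise from independent coefficients with any law of mean 0 and variance 1, random signs included, at each point where the basis satisfies two conditions of central limit type. For an arbitrary orthonormal basis, we show that the simultaneous zeros are uniformly distributed down to within a logarithmic factor of the correlation length. For weighted ensembles, we prove convergence to the equilibrium current under the optimal moment condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $(L,h)\to M$ be a positive line bundle over a compact complex manifold of dimension $m$, and give $M$ the K\"ahler form $\om=\frac i2\Theta_h$. For each $N$, fix an orthonormal basis $S_1,\dots,S_{d_N}$ of $H^0(M,L^N)$. We study the simultaneous zeros of the $k\le m$ random sections
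\begin{equation}\label{sections}
s_i=\sum_{j=1}^{d_N}\xi_{ij}S_j\qquad(1\le i\le k)\,,
\end{equation}
where the $\xi_{ij}$ are independent copies of a non-constant complex random variable $\xi$.

For Gaussian $\xi$, Bleher, Shiffman and Zelditch \cite{BSZ1} proved that the $n$-point correlations of these zeros converge, on the scale $1/\sqrtn$, to functions $\wt K^\infty_{nkm}$ depending only on $n,k,m$. In \cite{BSZ2} they wrote the limits as Berezin integrals, and they extended Hannay's formula \cite{Ha} for the pair correlation of points to all dimensions. Their function $\kappa_{mm}(r)$ behaves like $\frac{m+1}4r^{4-2m}$ at short distances, so that zeros repel for $m=1$ and attract for $m\ge3$. All of these results are obtained from Gaussian integrals. Our aim is to show that the answers do not depend on the law of $\xi$.

Let $Z_k=Z^N_k$ be the intersection of the divisors of $s_1,\dots,s_k$, counted with multiplicities. If the intersection is improper, an event of probability $O(e^{-cN})$, we set $Z_k=0$. Fix holomorphic coordinates $z$ centered at $z_0\in M$ in which $\om$ is Euclidean at $z_0$. We denote by $|\wt Z^N_k|$ the $(2m-2k)$-dimensional volume measure of $Z_k$ in the scaled coordinates $u=\sqrtn\,z$. Likewise, $|Z^\infty_k|$ is the volume measure on the common zero set of $k$ independent copies of the Gaussian entire function on $\C^m$ with covariance $e^{u\cdot\bar v}$.

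Our first result is the universality of all correlation functions.

\begin{theo}\label{corr}
Let $\E\xi=0$ and $\E|\xi|^2=1$. Suppose that for each $R>0$, uniformly for $z,w$ within distance $R/\sqrtn$ of $z_0$,
\begin{equation}\label{deloc}
\max_j|S_j(z)|^2=o(N^m)\,,\qquad \E(\xi^2)\sum_jS_j(z)\otimes S_j(w)=o(N^m)\,.
\end{equation}
Then for $1\le k\le m$, the random measures $|\wt Z^N_k|$ converge in law to $|Z^\infty_k|$, and
$$\E\,|\wt Z^N_k|^{\otimes n}\ \longrightarrow\ \E\,|Z^\infty_k|^{\otimes n}\qquad\text{vaguely on }(\C^m)^n,\ \text{ for all }n\ge1\,.$$
\end{theo}

Off the diagonals, the limit has density $\big(\frac{m!}{\pi^k(m-k)!}\big)^n\wt K^\infty_{nkm}$. Since $\sum_j|S_j|^2\approx(N/\pi)^m$, the first condition in (\ref{deloc}) says that no single basis section carries a fixed share of the variance. The second is empty when $\E\xi^2=0$. For the classical example we obtain:

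\begin{cor}\label{su}
Consider $k$ independent $\SU(m+1)$ polynomials $\sum_{|\alpha|=N}\xi_\alpha\binom N\alpha^{1/2}z^\alpha$, where $\xi$ has any law of mean $0$ and variance $1$. The conclusion of Theorem \ref{corr} holds at every point of $\CP^m\setminus\R\PP^m$. In particular, for $k=m$ the limit pair correlation function there is $\kappa_{mm}$.
\end{cor}

Neither condition in (\ref{deloc}) can be dropped. If $\xi$ has an atom at 0, then a coordinate vertex of $\CP^m$ is a common zero with probability independent of $N$. If $\xi$ is real, then the zeros near a real point come in conjugate pairs.

Bleher and Di \cite{BDi} proved universality of correlations for a class of polynomials whose coefficients have a smooth density. In one variable, Tao and Vu \cite{TV2} removed the density assumption, assuming a moment of order $2+\ep$; see also \cite{NV}. Convergence in law follows, as in \cite{LMS}, from the central limit theorem. The real content of Theorem \ref{corr} is that rare clusters of zeros contribute nothing to the correlations. This is a consequence of the following estimate, which holds for every basis.

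\begin{theo}\label{tail}
Let $\E\xi=0$, $\E|\xi|^2=1$ and $R\ge1$. There are constants $C,c,\alpha>0$ such that for all large $N$, every orthonormal basis, every $x\in M$ and every $t>0$,
$$\Prob\left\{N^{m-k}\,\vol_{2m-2k}\big(Z_k\cap B(x,R/\sqrtn)\big)>t\right\}\le Ce^{-ct^\alpha}\,.$$
\end{theo}

\noindent For Gaussian fields, the finiteness of all moments of such local volumes is due to Gass and Stecconi \cite{GS} and to Ancona and Letendre \cite{AL}.

Above the correlation length, neither (\ref{deloc}) nor a finite variance is needed. We write $dd^c=\frac i\pi\partial\bar\partial$.

\begin{theo}\label{local}
Suppose that $\E|\xi|^p<\infty$ for some $p>0$. For all large $N$ and every orthonormal basis, with probability at least $1-e^{-c(\log N)^2}$ we have
$$\left|\Big(Z_k-\big(\tfrac N\pi\om\big)^k,\phi\Big)\right|\le(\log N)^C\,N^{k-1}\,\|dd^c\phi\|_\infty\,\vol(\Sigma_\phi)$$
simultaneously for all $\mathcal C^2$ forms $\phi$ of bidegree $(m-k,m-k)$. Here $\Sigma_\phi$ is the $N^{-1/2}$-neighborhood of the support of $dd^c\phi$. In particular, if $k=m$, then on this event every ball $B$ of radius $r\in[2/\sqrtn,r_0]$ contains
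$$m!\,(N/\pi)^m\,\vol(B)+O\big((r\sqrtn)^{2m-1}(\log N)^C\big)$$
zeros, where $r_0>0$ depends only on $(M,\om)$.
\end{theo}

Our last result concerns the global distribution of zeros for more general inner products. Let $\mu$ be a finite measure on a compact set $X\subset M$ and let $q$ be a continuous real function on $X$. Let the $S_j$ now be any orthonormal basis for the norm $\|s\|^2=\int_X|s|^2e^{-2Nq}\,d\mu$. We assume that
\begin{equation}\label{regular}
\frac1{2N}\log\sum_j|S_j|^2\ \longrightarrow\ \psi\qquad\text{uniformly on }M\,,
\end{equation}
and we put $\om_\psi=\frac1\pi\om+dd^c\psi$. This is the usual setting in which $\mu$ satisfies a Bernstein--Markov inequality and the extremal function $\psi$ of $(X,q)$ is continuous on $M$. Then $\om_\psi^m$ is the equilibrium measure; see \cite{BS,BBW}. An example is the Kac ensemble, in which the $S_j$ are the monomials of degree $\le N$ on $\C^m$ and $\om_\psi^m$ is Haar measure on the unit torus.

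\begin{theo}\label{global}
Assume (\ref{regular}), and let $1\le k\le m$. If
\begin{equation}\label{moment}
\Prob\{\log|\xi|>t\}=o(t^{-m})\qquad\text{as }t\to\infty\,,
\end{equation}
then $N^{-k}Z_k\to\om_\psi^k$ weakly, in probability. For the Kac ensemble, (\ref{moment}) is also necessary.

The convergence is almost sure if $\E(\log^+|\xi|)^{m+1}<\infty$. If the same array $(\xi_{ij})$ is used for all $N$, then $\E(\log^+|\xi|)^m<\infty$ suffices.
\end{theo}

Equidistribution for Gaussian sections goes back to Shiffman and Zelditch \cite{SZ}; see \cite{DS,BS} for higher codimension and \cite{Gu} for the fluctuations. For $k=1$, arbitrary laws have been treated by Ibragimov and Zaporozhets \cite{IZ}, Kabluchko and Zaporozhets \cite{KZ}, and Bloom and Dauvergne \cite{BD}; see also \cite{BB}. For $k\ge2$, the earlier results known to us require regularity of the law, such as the bounded density assumed by Bayraktar \cite{Ba}. The exception is the theorem of Bayraktar and \c Celik \cite{BC} on the Kac ensemble with random signs, which uses the integrality of resultants.

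The difficulty for $k\ge2$ is the following. By the Poincar\'e--Lelong formula, one has to bound the integral of $\log|s|$ over the common zero set $W$ of the other sections. If $\xi$ has a bounded density, one can estimate $\E\big|\log|s(z)|\big|$ at each point and integrate. If $\xi$ has atoms, this expectation can be infinite. For $k=1$ one avoids the problem, because $W=M$ and a lower bound at a single point propagates by plurisubharmonicity. For $k\ge2$, however, $W$ has large degree and may be singular, reducible or nearly so, and a lower bound on one part of $W$ says nothing about the rest.

Our approach is to test $s$ on analytic discs instead of at points. In \S\ref{discs} we show that $s$ is very unlikely to be small on a given disc, and that the radius of the disc enters the estimate only through its logarithm. We then show that $\log|s|$ is controlled on an arbitrary $W$ by polynomially many discs of polynomially small radius. We do this locally in \S\ref{npoint}, by approximating $W$ with algebraic functions, and globally in \S\ref{weighted}, by slicing $W$ with a random pencil. The idea of combining an anti-concentration inequality with subharmonicity comes from the work on $k=1$ cited above.

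\begin{rem}
We have not optimized the exponents $\alpha$ and $C$ in Theorems \ref{tail} and \ref{local}, and we do not obtain a rate of convergence in Theorem \ref{corr}.
\end{rem}

\section{Background}\label{review}

Throughout, $N$ is large. The constants $C,c>0$ may change from line to line. They may depend on $(M,L,h)$, on the law of $\xi$ and on a radius $R$, but never on $N$, the basis, or the points of $M$ under consideration. We write $B(R)$ for the ball $\{|u|<R\}$ in $\C^m$, $\De(\rho)$ for the disc $\{|w|<\rho\}$ in $\C$, and $|s|$ for the pointwise norm of a section. We let $s=\sum\xi_jS_j$ denote one random section of the form (\ref{sections}).

By a {\it cycle\/} we mean a locally finite sum of irreducible analytic sets of a common dimension, with positive integer multiplicities. We identify it with its current of integration. Put $Z_0=M$. If $s_{j+1}$ does not vanish identically on any component of $Z_j$, the Poincar\'e--Lelong formula reads
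\begin{equation}\label{PL}
Z_{j+1}=dd^c\big(\log|s_{j+1}|\,Z_j\big)+\frac N\pi\,\om\wedge Z_j\,.
\end{equation}
Otherwise we put $Z_{j+1}=0$. In either case, $Z_j$ has volume at most $CN^j$, and it has at most $CN^j$ components.

We use the following standard facts about a cycle $V$ of dimension $d$ in a domain of $\C^m$; see \cite{Ch}.
\begin{itemize}
\item (Lelong) If a ball of radius $r$ in the domain is centered on $V$, then $V$ has volume at least $cr^{2d}$ in that ball.
\item (Wirtinger) The volume form of $V$ is the sum of the pullbacks of Lebesgue measure under the $\binom md$ coordinate projections to $\C^d$.
\item If a projection $\pi$ maps $V$ properly to a ball in $\C^d$, then it is a finite branched covering. For holomorphic $g$, the product $\prod_{z\in\pi^{-1}(w)}g(z)$, taken with multiplicities, is holomorphic in $w$.
\end{itemize}
We also need an elementary inequality. If $v\le0$ is subharmonic on $\De(3\rho)$, then
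\begin{equation}\label{harnack}
\max_{|w|=\rho}v\ge-T\quad\implies\quad\frac1{\pi\rho^2}\int_{\De(\rho)}|v|\le4T\,.
\end{equation}
To see this, apply the sub-mean inequality on the disc of radius $2\rho$ about a point where the maximum is attained.

Let $\Pi_N$ be the Szeg\H o kernel of $H^0(M,L^N)$ for the volume form $\om^m/m!$. We have (see \cite{BSZ1} and \cite[Theorem~1]{MM})
\begin{equation}\label{szego}
\Pi_N(z,z)=(N/\pi)^m\big(1+O(N^{-1})\big)\,,\qquad|\Pi_N(z,w)|\le CN^me^{-c\sqrtn\,\dist(z,w)}\,.
\end{equation}
Given coordinates $z$ centered at $x$ in which $\om$ is Euclidean at $x$, choose a local holomorphic frame $e$ for $L$ with $-\log|e|^2=|z|^2+O(|z|^3)$. We represent a section $s$ by the function
\begin{equation}\label{scaled}
f(u)=(\pi/N)^{m/2}\,(s/e^N)(u/\sqrtn)\,.
\end{equation}
On $B(R)$, the ratio of $|f(u)|$ to $N^{-m/2}|s(u/\sqrtn)|$ lies between two positive constants. If $g_j$ represents $S_j$, then the scaling asymptotics of \cite[Theorem~3.1]{BSZ1} say that
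\begin{equation}\label{scaling}
\sum_jg_j(u)\overline{g_j(v)}\ \longrightarrow\ e^{u\cdot\bar v}\,.
\end{equation}

For our estimates we use special coordinates. Fix $a$ such that $L^a$ is very ample. For each $x\in M$, choose $t_0,\dots,t_m\in H^0(M,L^a)$ such that $|t_0(x)|=1$ and the ratios $z_i=t_i/t_0$ $(1\le i\le m)$ are coordinates as above. By compactness, the $t_i$ can be taken in a fixed bounded set, and the charts and frames are then uniform in $x$. We call (\ref{scaled}), in these coordinates, the {\it scaled chart at\/} $x$.

\section{Small values on analytic discs}\label{discs}

We begin with an anti-concentration estimate that does not depend on the number of coefficients. The use of Talagrand's inequality for this purpose follows Tao and Vu \cite{TV1}.

\begin{lem}\label{proj}
Let $\vec\xi\in\C^n$ have independent coordinates with the law of $\xi$, and let $Q$ be an orthogonal projection of rank $J$ on $\C^n$. Then
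$$\Prob\big\{\|Q\vec\xi\|\le1\big\}\le Ce^{-cJ}\,,$$
where $C,c$ depend only on the law of $\xi$.
\end{lem}

\begin{proof}
Choose two disjoint closed discs in $\C$, each having probability at least $\theta/2>0$. Let $\nu_\pm$ be the law of $\xi$ conditioned to lie in these discs. The law of $\xi$ dominates $\frac\theta2(\nu_++\nu_-)$. We may therefore write $\xi_j=x_j+\eta_jy_j$, where the $\eta_j=\pm1$ are independent fair signs, independent of the i.i.d.\ pairs $(x_j,y_j)$. Here $y_j=0$ with probability $1-\theta$, and $c\le|y_j|\le C$ otherwise.

Let $e_j$ be the standard basis of $\C^n$. The sum $\sum_{y_j\ne0}\|Qe_j\|^2$ has mean $\theta J$, and its terms are independent and lie in $[0,1]$. By Chernoff's bound, it is at least $\theta J/2$ outside an event of probability $e^{-\theta J/8}$. Fix pairs $(x_j,y_j)$ for which this is the case.

Then $\Phi(\eta)=\|Q\vec\xi\|$ is a convex $C$-Lipschitz function of $\eta$, and
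$$\E_\eta\Phi^2\ge\sum_j|y_j|^2\|Qe_j\|^2\ge cJ\,.$$
Talagrand's inequality for convex Lipschitz functions \cite[Theorem~6.6]{Ta} states that $\Prob_\eta\{|\Phi-\mathrm{med}\,\Phi|>r\}\le4e^{-cr^2}$. Hence $\mathrm{med}\,\Phi\ge c\sqrt J-C$, and a second application of the same inequality gives the result.
\end{proof}

The next two lemmas hold for an arbitrary basis $S_j$. The norm $\|\cdot\|$ is the one for which this basis is orthonormal.

\begin{lem}\label{proper}
If $W\subset M$ is irreducible and of positive dimension, then $s$ vanishes identically on $W$ with probability at most $Ce^{-cN}$. Consequently, $s_1,\dots,s_k$ intersect properly outside an event of probability $Ce^{-cN}$.
\end{lem}

\begin{proof}
Let $J=\lfloor N/2a\rfloor$. Choose $\tau_0,\tau_1\in H^0(M,L^a)$ whose ratio is non-constant on $W$, and $\sigma\in H^0(M,L^{N-aJ})$ not identically zero on $W$. The sections $\sigma\tau_1^l\tau_0^{J-l}$ are linearly independent on $W$. Thus restriction to $W$ has rank at least $J$, and Lemma \ref{proj} applies. For the second statement, condition on $s_1,\dots,s_j$ and sum over the components of $Z_j$.
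\end{proof}

\begin{lem}\label{disc}
Let $\ga$ be a holomorphic map from a neighborhood of $\overline{\De(\rho)}$ to $M$, where $\rho\le1$. Fix a holomorphic trivialization of $\ga^*L^N$, so that $s\circ\ga$ is a function. Suppose that there are sections $\sigma_0,\dots,\sigma_{J-1}$ of $L^N$ with
$$\|\sigma_l\|\le\Lambda\,,\qquad(\sigma_l\circ\ga)(w)=w^lg(w)\,,\qquad g(0)\ne0\,.$$
Then
$$\Prob\left\{\max_{|w|=\rho}|s\circ\ga|\le\frac{|g(0)|\,(\rho/2)^J}{J\Lambda}\right\}\le Ce^{-cJ}\,.$$
\end{lem}

\begin{proof}
Let $\mathcal R$ be the restriction map $\sigma\mapsto\sigma\circ\ga$, with values in $L^2$ of the circle $|w|=\rho$ with its probability measure. Let $\sigma=\sum p_l\sigma_l$ and $p(w)=\sum p_lw^l$, so that $\mathcal R\sigma=gp$.

The $L^2$ norm of $gp$ is at least the product of the geometric means of $|g|$ and $|p|$ on the circle. The first mean is at least $|g(0)|$. The second is the Mahler measure of $p(\rho\,\cdot)$, which is at least $(\rho/2)^J\max|p_l|$. Since $\|\sigma\|\le J\Lambda\max|p_l|$, we get
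$$\|\mathcal R\sigma\|\ge\de\|\sigma\|\,,\qquad\de=\frac{|g(0)|(\rho/2)^J}{J\Lambda}\,,$$
on a subspace of dimension $J$. By the min-max principle, $\mathcal R$ has $J$ singular values that are at least $\de$. Hence $\|\mathcal Rs\|\ge\de\|Q\vec\xi\|$ for an orthogonal projection $Q$ of rank $J$. Now apply Lemma \ref{proj}.
\end{proof}

We return to the smooth inner product. By a {\it graph disc of radius\/} $\rho$ we mean a holomorphic map $\ga$ from a neighborhood of $\overline{\De(\rho)}$ to $\C^m$ such that $\lambda(\ga(w)-\ga(0))=w$ for some linear form $\lambda$ of norm 1.

\begin{cor}\label{graph}
Let $f$ represent $s$ in the scaled chart at $x\in M$. For every graph disc $\ga$ in $B(R)$ of radius $\rho\le1$, and for $1\le J\le N/2a$,
$$\Prob\left\{\max_{|w|=\rho}|f\circ\ga|\le\Big(\frac\rho{CJ}\Big)^J\right\}\le Ce^{-cJ}\,.$$
\end{cor}

\begin{proof}
Let $y\in M$ be the point corresponding to $\ga(0)$, and put
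$$\tau=\sqrtn\,\lambda(t_1,\dots,t_m)-\lambda(\ga(0))\,t_0\ \in H^0(M,L^a)\,.$$
Then $\tau/t_0=w$ along the disc. Since $t_1,\dots,t_m$ vanish at $x$, we have $|\tau(z)|\le C(1+\sqrtn\,\dist(z,y))$ on $M$.

Let $\sigma$ be the Szeg\H o kernel of $L^{N-aJ}$ based at $y$, normalized to have norm 1. Set $\sigma_l=\sigma\tau^lt_0^{J-l}$ for $0\le l<J$. By (\ref{szego}) and the inequality $(1+r)^Je^{-cr/2}\le(CJ)^J$, we have $\|\sigma_l\|\le(CJ)^J$. Also by (\ref{szego}), $|\sigma t_0^J|(y)\ge c^JN^{m/2}$. So Lemma \ref{disc} applies, in the trivialization (\ref{scaled}), with $|g(0)|\ge c^J$ and $\Lambda=(CJ)^J$.
\end{proof}

\section{Local approach to $n$-point correlations}\label{npoint}

We now prove Theorems \ref{corr}--\ref{local}. The main step is the following deterministic statement. Its point is that the discs depend on the cycle but not on the function, and that the constants depend on the cycle only through its volume.

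\begin{lem}\label{test}
For each $R\ge1$ there is a constant $C=C(m,R)$ with the following property. Let $A,T\ge2$, and let $V$ be a cycle in $B(R+4m)$ of dimension $d\ge1$ and volume at most $A$. Then there is a family of at most $A^C$ graph discs in $B(R+4m)$, of radius $\rho=(AT)^{-C}$, such that
$$\int_{V\cap B(R)}\big|\log|f|\big|\,d\vol\le A^CT$$
for every holomorphic function $f$ on $B(R+4m)$ satisfying
\begin{equation}\label{large}
|f|\le e^T\,,\qquad\max_{|w|=\rho}|f\circ\ga|\ge e^{-T}\ \text{ for each disc $\ga$ of the family}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\de=c/A$, with $c$ small. Cover $B(R)$ by at most $C\de^{-2m}$ balls $B(x,\de/2)$ with $x\in B(R)$. Since $\big|\log|f|\big|\le T+(T-\log|f|)$, it suffices to bound the integral of the nonnegative function $T-\log|f|$ over $V\cap B(x,\de/2)$ for one such $x$.

\smallskip
{\it Step 1: branched coverings.} We claim that there are unitary coordinates $z$ centered at $x$ and a radius $r\in[1,2]$ such that
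\begin{equation}\label{miss}
V\cap\{|z|=r,\ |z_I|\le2\de\}=\emptyset\qquad\text{for all }I\subset\{1,\dots,m\}\text{ with }\#I=d\,.
\end{equation}
Take a maximal $\de$-separated subset of $V\cap\{1\le|z|\le2\}$. By Lelong's bound, it has at most $CA\de^{-2d}$ points. If (\ref{miss}) fails, one of these points $y$ satisfies $\big||y|-r\big|\le\de$ and $|y_I|\le3\de$ for some $I$. For a Haar-distributed unitary frame and a uniformly distributed $r$, this has probability at most $C\de^{2d+1}$ for each $y$. Hence (\ref{miss}) fails with probability at most $CA\de<1$, which proves the claim.

Fix $I$. By (\ref{miss}), the projection $\pi(z)=z_I$ maps $V\cap\{|z|<r,\ |z_I|<2\de\}$ properly to the ball of radius $2\de$ in $\C^d$. We may assume that this set is not empty. Comparing volumes, we see that the degree $D$ of the covering is at most $CA\de^{-2d}\le A^C$. The function
$$U(w)=\sum_{z\in\pi^{-1}(w)}\big(\log|f(z)|-T\big)$$
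is nonpositive and plurisubharmonic. If $|w_*|\le\de/2$, the sub-mean inequality on $B(w_*,\de)$ gives $\int_{|w|<\de/2}|U|\le C|U(w_*)|$. By Wirtinger's formula, it therefore suffices to find, for each $I$, one such point with
\begin{equation}\label{goal}
|U(w_*)|\le9TD^{m+1}\,.
\end{equation}

\smallskip
{\it Step 2: approximate sheets.} The number of branch points of $\pi$ cannot be bounded in terms of $A$, so we replace the sheets of $V$ by algebraic ones. We restrict to the points $w=(\zeta,0,\dots,0)$, $|\zeta|<2\de$, of the base. For $i\notin I$, let
$$P_i(\zeta,y)=\prod_{z\in\pi^{-1}(w)}(y-z_i)\,,$$
and let $\wt P_i$ be the Taylor polynomial of $P_i$ in $\zeta$ of degree $\nu=\lceil C_1TD^{m+1}\rceil$. The constant $C_1\ge3$ will be chosen below. Both polynomials are monic of degree $D$ in $y$. The roots of $P_i$ lie in $|y|<2$, so Cauchy's estimates give
$$|P_i-\wt P_i|\le5^D2^{-\nu}<1\qquad(|\zeta|\le\de,\ |y|\le3)\,.$$
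By Rouch\'e's theorem, the roots of $\wt P_i(\zeta,\cdot)$ lie in $|y|<3$. Moreover, each root of $P_i(\zeta,\cdot)$ is within $5\cdot2^{-\nu/D}$ of a root of $\wt P_i(\zeta,\cdot)$.

The square-free part of $\wt P_i$ is monic in $y$, and its discriminant is a nonzero polynomial in $\zeta$ of degree at most $2\nu D$. So $\De(\de/2)$ contains a disc of radius $c\de/(\nu D)$ that is free of zeros of all these discriminants. Let $\zeta_0$ be its center. If $C$ is large, the radius exceeds $3\rho$, and the roots of each $\wt P_i$ are holomorphic functions on $\zeta_0+\De(3\rho)$.

Choose one root for each $i\notin I$, and take $(\zeta,0,\dots,0)$ for the coordinates $z_I$. This gives at most $D^m$ holomorphic maps $\ga$ from $\zeta_0+\De(3\rho)$ to $\overline{B(x,3\sqrt m)}$. As functions of $\zeta-\zeta_0$, they are graph discs. Our family consists of all these discs, for all $x$ and $I$. For $\zeta\in\zeta_0+\De(3\rho)$, every point of the fiber $\pi^{-1}(w)$ is within $5\sqrt m\,2^{-\nu/D}$ of one of the points $\ga(\zeta)$.

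\smallskip
{\it Step 3: a good fiber.} Suppose that $f$ satisfies (\ref{large}). By (\ref{harnack}), the mean of $T-\log|f\circ\ga|$ over $\zeta_0+\De(\rho)$ is at most $8T$ for each $\ga$. Summing over $\ga$, we find a point $\zeta_*$ in this disc such that
$$|f(\ga(\zeta_*))|\ge e^{T-8TD^m}\qquad\text{for all }\ga\,.$$
On $\overline{B(x,3\sqrt m)}$, the function $f$ is Lipschitz with constant $Ce^T$. If $C_1$ is large enough, it follows that $|f|\ge\frac12e^{T-8TD^m}$ at every point of the fiber over $w_*=(\zeta_*,0,\dots,0)$. This gives (\ref{goal}).
\end{proof}

Let $f_i$ represent $s_i$ in the scaled chart at $x$, and let $V_j$ be the image of $Z_j$ in this chart. Volumes in the chart are Euclidean.

\begin{prop}\label{induct}
Let $R\ge1$ and $R'=R+m(4m+1)$. There is a constant $b$ such that the following holds for $C\le t\le cN$. Outside an event of probability at most
$$Ce^{-ct}+m\,\Prob\Big\{\sup_{B(R')}|f_1|>e^{t^2}\Big\}\,,$$
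we have, for $0\le j<k$,
$$\int_{V_j\cap B(R)}\big|\log|f_{j+1}|\big|\,d\vol\le t^b\,,\qquad\vol\big(V_{j+1}\cap B(R)\big)\le t^b\,.$$
\end{prop}

\begin{proof}
Put $R_j=R+(m-j)(4m+1)$. We show inductively that $\vol(V_j\cap B(R_j))\le t^{b_j}$, for constants $b_j$. This holds for $j=0$ with $b_0=1$.

Condition on $s_1,\dots,s_j$, and assume the bound for $j$. The cycle $V_j$ has dimension $m-j\ge1$. Apply Lemma \ref{test} to it in $B(R_j)$, with $A=t^{b_j}$ and $T=t^2$. We obtain at most $t^C$ discs of radius $\rho=t^{-C}$, which do not depend on $f_{j+1}$.

Let $J=\lceil t\rceil$. Since $t$ is large, $(\rho/CJ)^J\ge e^{-t^2}$. By Corollary \ref{graph}, the function $f_{j+1}$ satisfies the second condition in (\ref{large}) outside an event of probability $Ct^Ce^{-cJ}\le Ce^{-ct}$. If it also satisfies $|f_{j+1}|\le e^{t^2}$ on $B(R')$, then
$$\int_{V_j\cap B(R_j-4m)}\big|\log|f_{j+1}|\big|\,d\vol\le t^C\,.$$
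Now $V_{j+1}$ is either zero or equal to $dd^c(\log|f_{j+1}|\,V_j)$. We pair it with $\chi\,(dd^c|u|^2)^{m-j-1}$, where $\chi\ge0$ is a cutoff function supported in $B(R_j-4m)$ and equal to 1 on $B(R_{j+1})$. Integration by parts gives $\vol(V_{j+1}\cap B(R_{j+1}))\le Ct^C$. This completes the induction.
\end{proof}

\subsection{Correlation functions}

In this section we prove Theorem \ref{tail}, Theorem \ref{corr} and Corollary \ref{su}. Thus $\E\xi=0$ and $\E|\xi|^2=1$. By (\ref{szego}), $\E|f_1(u)|^2$ is locally bounded, uniformly in $N$. The sub-mean inequality then gives
\begin{equation}\label{sup}
\E\sup_{B(R')}|f_1|^2\le C\,.
\end{equation}
The ball $B(x,R/\sqrtn)$ corresponds to a subset of $B(2R)$ in the scaled chart. So by (\ref{sup}), Markov's inequality and Proposition \ref{induct},
$$\Prob\left\{N^{m-k}\,\vol_{2m-2k}\big(Z_k\cap B(x,R/\sqrtn)\big)>Ct^b\right\}\le Ce^{-ct}\qquad(t\le cN)\,.$$
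We may assume that $b\ge m+1$. For $t>cN$ the event is then empty, since $Z_k$ has total volume at most $CN^k$. This proves Theorem \ref{tail}, with $\alpha=1/b$.\qed

\medskip
To prove Theorem \ref{corr}, we use the representation (\ref{scaled}) in the given coordinates at $z_0$; the bound (\ref{sup}) holds there as well. Given points $u_l\in\C^m$ and numbers $a_l\in\C$, we have
$$\operatorname{Re}\sum_la_lf_1(u_l)=\sum_j\operatorname{Re}(\xi_{1j}\beta_j)\,,\qquad\beta_j=\sum_la_lg_j(u_l)\,.$$
This sum has variance $\frac12\sum|\beta_j|^2+\frac12\operatorname{Re}\big(\E(\xi^2)\sum\beta_j^2\big)$. By (\ref{deloc}), the second term tends to 0, and so does $\max_j|\beta_j|$. The first term converges by (\ref{scaling}).

Lindeberg's theorem now shows that the finite-dimensional distributions of $f_1$ converge to those of the Gaussian entire function with covariance $e^{u\cdot\bar v}$. By (\ref{sup}) and Montel's theorem, the laws are tight. Hence $(f_1,\dots,f_k)$ converges in law, for the topology of locally uniform convergence, to a $k$-tuple $F^\infty$ of independent Gaussian entire functions.

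Almost surely 0 is a regular value of $F^\infty$. Indeed, $F^\infty(0)$ has a density and is independent of $F^\infty-F^\infty(0)$, so Sard's theorem applies. At such a map, the volume measure of the zero set depends continuously on the map, by the implicit function theorem. Together with Lemma \ref{proper}, this shows that $|\wt Z^N_k|\to|Z^\infty_k|$ in law.

Thus $(|\wt Z^N_k|^{\otimes n},\phi)$ converges in law for every continuous compactly supported function $\phi$ on $(\C^m)^n$. By Theorem \ref{tail}, these random variables are bounded in $L^2$. So their expectations converge.\qed

\medskip
For Corollary \ref{su}, represent points of $\CP^m$ by unit vectors. Up to the constant factor $\Pi_N(z,z)=O(N^m)$, we have
$$|S_\alpha(z)|^2=\binom N\alpha\prod_i|z_i|^{2\alpha_i}\,,\qquad\sum_\alpha S_\alpha(z)S_\alpha(w)=\Big(\sum_iz_iw_i\Big)^N\,.$$
Near a point outside $\R\PP^m$, some $|z_i|^2$ stays away from 0 and 1. The first expression is a multinomial probability, so it is $O(N^{-1/2})$. The second is exponentially small, because $|\sum z_i^2|<1$ off $\R\PP^m$. Hence (\ref{deloc}) holds.\qed

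\subsection{Intermediate scales}

We now prove Theorem \ref{local}. Take $t=(\log N)^2$ and $R=2$ in Proposition \ref{induct}. By (\ref{szego}), $\sup_{B(R')}|f_1|\le CN^{m/2}\max_j|\xi_{1j}|$. Since $\E|\xi|^p<\infty$, this exceeds $e^{t^2}$ with probability at most $N^Ce^{-pt^2}$.

Cover $M$ by the balls $B_x=B(x,N^{-1/2})$, where $x$ runs over a maximal $N^{-1/2}$-separated set. We apply the proposition at each of these $O(N^m)$ points. Note that $\log|s_{j+1}|=\log|f_{j+1}|+O(\log N)$ on $B_x$. Hence, with probability at least $1-e^{-c(\log N)^2}$, the intersections are proper and
\begin{equation}\label{planck}
\int_{Z_j\cap B_x}\big|\log|s_{j+1}|\big|\,\om^{m-j}\le N^{j-m}(\log N)^C
\end{equation}
for all $x$ and all $j<k$. Iterating (\ref{PL}), we get
$$\Big(Z_k-\big(\tfrac N\pi\om\big)^k,\phi\Big)=\sum_{j=0}^{k-1}\int_{Z_j}\log|s_{j+1}|\;\big(\tfrac N\pi\om\big)^{k-j-1}\wedge dd^c\phi\,.$$
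At most $CN^m\vol(\Sigma_\phi)$ of the balls $B_x$ meet the support of $dd^c\phi$. So (\ref{planck}) gives the first assertion.

For the second, let $r_0$ be small compared with the injectivity radius. Bound the indicator of $B$ above and below by radial functions $\phi$ that pass from 1 to 0 across a shell of width $N^{-1/2}$. For these, $\|dd^c\phi\|_\infty\le CN$ and $\vol(\Sigma_\phi)\le Cr^{2m-1}N^{-1/2}$, and the assertion follows.\qed

\section{The weighted case}\label{weighted}

We now prove Theorem \ref{global}. Constants may also depend on $(X,q,\mu)$, and we write $\Pi_N(z)=\sum_j|S_j(z)|^2$. Here there is no correlation length at which to apply Lemma \ref{test}, and we cannot afford its loss of a power of the volume. Instead, we use the fact that our cycles are algebraic, so that their branch points can be counted.

Embed $M$ in projective space by $L^a$. Let $\om_0$ be the Fubini--Study form, normalized so that a cycle $W$ of dimension $d$ has degree $\int_W\om_0^d$.

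\begin{prop}\label{slice}
Let $0<\ep<1$ and $N\ge N_0(\ep)$. For every cycle $W$ in $M$ of dimension $d\ge1$ and degree $D\le N^m$,
$$\Prob\left\{\max_j|\xi_j|\le e^{\ep N}\ \text{ and }\ \int_W\Big|\frac1N\log|s|-\psi\Big|\,\om_0^d>50\,\ep D\right\}\le e^{-c\sqrtn}\,.$$
\end{prop}

\begin{proof}
By Lemma \ref{proper}, we may assume that $s$ does not vanish identically on any component of $W$. Choose a smooth function $\psi_\ep$ with $|\psi-\psi_\ep|\le\ep$, and put
$$u=\frac1N\log|s|-\psi_\ep-3\ep\,,\qquad I=-\int_Wu\,\om_0^d\,.$$
If $\max|\xi_j|\le e^{\ep N}$, then $u\le0$ by (\ref{regular}) and the Cauchy--Schwarz inequality. Since $|\frac1N\log|s|-\psi|\le-u+4\ep$ in that case, it suffices to show that $I\le37\ep D$ outside an event of the stated probability.

\smallskip
{\it Step 1: random slices.} Let $\ell_1,\dots,\ell_d,\ell'$ be independent standard Gaussian linear forms in the homogeneous coordinates, independent of $s$. At each point, the Fubini--Study norm of such a form is the modulus of a standard complex Gaussian. In this step $s$ is fixed, and $\E_\ell$ denotes expectation over the forms.

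Let $W_i$ be the intersection of $W$ with $\ell_1=\cdots=\ell_i=0$, and let $Y_i=\int_{W_i}u\,\om_0^{d-i}$. Thus $Y_0=-I$, and $Y_d$ is the sum of $u$ over $D$ points. Almost surely, the divisors of $s$ and $\ell_i$ intersect $W_{i-1}$ properly. The Poincar\'e--Lelong formula and integration by parts (see \cite[Chapter~III, \S4]{De}) then give
$$Y_i-Y_{i-1}=\int\log|\ell_i|\,d\nu_i\,,\qquad\nu_i=dd^cu\wedge W_{i-1}\wedge\om_0^{d-i}\,.$$
The signed measure $\nu_i$ does not depend on $\ell_i$. It has total mass 0 and total variation at most $C_\ep D$, because $dd^cu$ is the difference of $\frac1N[s=0]$ and a fixed smooth form. By Fubini's theorem and Minkowski's inequality, $Y_i-Y_{i-1}$ has mean 0 and $L^2$ norm at most $C_\ep D$.

Let $\Gamma=W_{d-1}$, a curve of degree $D$. For $w\in\C$, let $U(w)$ be the sum of $u$ over $\Gamma\cap\{\ell_d=w\ell'\}$. Since $\ell_d-w\ell'$ is a multiple of a standard Gaussian form, $U(w)$ has the law of $Y_d$. Let $\rho=N^{-m-1}$, and let $\overline U$ be the mean of $U$ over $\De(\rho)$. We conclude that
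\begin{equation}\label{variance}
\E_\ell\,\overline U=-I\,,\qquad\E_\ell\,|\overline U+I|^2\le C_\ep D^2\,.
\end{equation}

\smallskip
{\it Step 2: sheets.} Almost surely, $w=\ell_d/\ell'$ defines a finite map from the normalization of $\Gamma$ to $\CP^1$. An irreducible curve of degree $e$ has geometric genus at most $(e-1)(e-2)/2$. So by the Riemann--Hurwitz formula, this map has at most $D^2$ critical points. Call the forms {\it regular\/} if
\begin{enumerate}
\item[(a)] $\De(4\rho)$ contains no critical value;
\item[(b)] the preimage of $\De(4\rho)$ has area at most $1/N$;
\item[(c)] $|\ell'|\ge\rho$ at the points of $W_d$, and $|\ell_d|,|\ell'|\le N$ on $M$.
\end{enumerate}
The law of $(\ell_d,\ell')$ is invariant under $\mathrm U(2)$, which acts on $w$ by rotations of $\CP^1$. Hence the expected number of critical points over $\De(4\rho)$ is at most $16\rho^2D^2$, and the expected area over $\De(4\rho)$ is at most $16\rho^2D$. Since $\ell'$ is independent of $W_d$, the first part of (c) fails with probability at most $\rho^2D$. The second part fails with exponentially small probability. So the forms are regular with probability at least $1-C/N$.

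Fix regular forms. By (a), the preimage of $\De(4\rho)$ consists of $D$ holomorphic discs $\ga:\De(4\rho)\to M$, counted with multiplicity. On each of them $\ell_d=w\ell'$, and $U=\sum_\ga u\circ\ga$.

Consider one such $\ga$, and let $x=\ga(0)$. By (b) and the length--area inequality, some circle $|w|=r\in[3\rho,4\rho)$ has an image of length $O(N^{-1/2})$. By (b) and Lelong's bound, $\ga(\De(r))$ lies within distance $O(N^{-1/2})$ of that image. So $\ga(\De(3\rho))$ lies in a small ball about $x$. On this ball $|\psi_\ep-\psi(x)|\le2\ep$, and there is a holomorphic frame $e$ of $L$ with $|e(x)|=1$ and $\big|\log|e|\big|\le\ep$. The function
$$v=\frac1N\log\big|(s/e^N)\circ\ga\big|-\psi(x)$$
is subharmonic on $\De(3\rho)$, and it satisfies $|u\circ\ga-v|\le6\ep$ there.

\smallskip
{\it Step 3: the section on a sheet.} Let $J=\lceil\sqrtn\,\rceil$. Choose a section $\sigma$ of $L^{N-aJ}$ of norm 1 with $|\sigma(x)|^2=\Pi_{N-aJ}(x)$. By (\ref{regular}), $|\sigma(x)|\ge e^{N\psi(x)-\ep N}$. Put $\sigma_l=\sigma\,\ell_d^{\,l}\,(\ell')^{J-l}$ for $0\le l<J$.

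By (c), we have $\|\sigma_l\|\le(CN)^J$. In the frame $e^N$, we have $\sigma_l\circ\ga=w^lg$ with $|g(0)|\ge(c\rho)^Je^{N\psi(x)-\ep N}$. Since $J\log N=o(N)$, Lemma \ref{disc} shows that
\begin{equation}\label{sheet}
\max_{|w|=\rho}v\ge-3\ep
\end{equation}
outside a set of sections $s$ of probability $Ce^{-c\sqrtn}$.

We sum over the $D$ sheets, and then use Fubini's theorem and Markov's inequality. Outside a set of sections of probability $e^{-c\sqrtn}$, the following event $G$ then has probability at least $1-C/N$ with respect to the forms: the forms are regular, and (\ref{sheet}) holds on every sheet.

Let $s$ be such a section, and suppose that $u\le0$. On $G$ we have $v-6\ep\le u\circ\ga\le0$ on each sheet. Applying (\ref{harnack}) to $v-6\ep$, we find that $\overline U\ge-36\ep D$ on $G$. By (\ref{variance}),
$$(I-36\ep D)\,\Prob_\ell(G)\le\E_\ell\big[(\overline U+I)1_G\big]=-\E_\ell\big[(\overline U+I)1_{G^c}\big]\le C_\ep DN^{-1/2}\,.$$
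Hence $I\le37\ep D$ for $N\ge N_0(\ep)$.
\end{proof}

We now complete the proof of Theorem \ref{global}. Realize the coefficients for all $N$ on one probability space, and let
$$\lambda_N=\frac1N\log^+\max_{i,j}|\xi_{ij}|\,.$$
For $j<k$, condition on $s_1,\dots,s_j$ and apply Proposition \ref{slice} to $W=Z_j$, which has degree at most $CN^j\le N^m$. The exceptional probabilities there and in Lemma \ref{proper} are summable in $N$. By the Borel--Cantelli lemma, applied for each rational $\ep$, the following holds almost surely. The intersections are proper for all large $N$, and along every subsequence on which $\lambda_N\to0$,
\begin{equation}\label{L1}
N^{-j}\int_{Z_j}\Big|\frac1N\log|s_{j+1}|-\psi\Big|\,\om_0^{m-j}\ \longrightarrow\ 0\qquad(0\le j<k)\,.
\end{equation}

For a positive closed current $T$, the Bedford--Taylor product is $\om_\psi\wedge T=\frac1\pi\om\wedge T+dd^c(\psi T)$. It is weakly continuous in $T$, since $\psi$ is continuous. By (\ref{PL}),
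$$N^{-j-1}Z_{j+1}-\om_\psi\wedge N^{-j}Z_j=dd^c\Big[\Big(\frac1N\log|s_{j+1}|-\psi\Big)N^{-j}Z_j\Big]\,,$$
and the right side tends to 0 by (\ref{L1}). By induction on $j$, we get $N^{-k}Z_k\to\om_\psi^k$ along every such subsequence.

Since $d_N=O(N^m)$, condition (\ref{moment}) implies that $\lambda_N\to0$ in probability. Every subsequence then has a further subsequence on which $\lambda_N\to0$ almost surely, so $N^{-k}Z_k\to\om_\psi^k$ in probability. If $\E(\log^+|\xi|)^{m+1}<\infty$, then $\sum_NN^m\Prob\{\log|\xi|>\ep N\}<\infty$ for each $\ep$, so $\lambda_N\to0$ almost surely. If the array is fixed and $\E(\log^+|\xi|)^m<\infty$, then $\log^+|\xi_{ij}|=o(j^{1/m})$ almost surely, and again $\lambda_N\to0$.

It remains to show that (\ref{moment}) is necessary for the Kac ensemble. The idea, as in \cite{IZ,BD}, is that otherwise one coefficient dominates. Let $Y=\log^+|\xi|$ and
$$y_N=\inf\big\{t\ge0:\Prob\{Y>t\}\le N^{-m}\big\}\,.$$
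If $y_{2N}-y_N=o(N)$, then $y_N=o(N)$, and this implies (\ref{moment}). So if (\ref{moment}) fails, there is a $\de>0$ such that $y_{2N}\ge y_N+\de N$ for infinitely many $N$. For these $N$, consider the event that one coefficient of $s_1$ has $Y\ge y_{2N}$ while all the others have $Y\le y_N$. Its probability is at least
$$d_N(2N)^{-m}(1-N^{-m})^{d_N}\ge c\,.$$
On this event, for $N$ large, one term of $s_1$ is larger than the sum of all the others throughout the region $\max_i\big|\log|z_i|\big|<\de/3$. Hence $Z_k$ has no mass in this region. But $\om_\psi^k$ does have mass there, since $\om_\psi^m$ is Haar measure on the unit torus. So $N^{-k}Z_k$ does not converge to $\om_\psi^k$ in probability.\qed

\end{document}
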